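\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\A}{\mathcal A}
\newcommand{\tP}{\tilde P}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\tU}{\tilde U}
\newcommand{\one}{\mathbb I}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Lossless Compression of Mixing Sources\\ at Finite Blocklengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The three-term Gaussian approximation to the best achievable rate of lossless compression is established for every finite-alphabet source with positive varentropy rate whose $\psi$-mixing coefficients satisfy $\sum_g\psi(g)/\sqrt g<\infty$. The bound holds at all blocklengths and all excess-rate probabilities $\epsilon\in(0,1)$, and the order of its remainder is optimal. No regularity or positivity is required of the conditional probabilities, so hidden Markov sources driven by any irreducible aperiodic finite chain are included, with any initial distribution. The mixing condition is sharp: for every regular decay rate that violates it, there is a source for which the approximation fails. The proof rests on a Berry-Esseen bound and a Cram\'er-type bound of optimal order for the information random variables.
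\end{abstract}

\section{Fundamental Limits}

\subsection{The optimum code}

A compressor for blocks of length $n$ from a finite alphabet $\A$ is a one-to-one map from $\A^n$ into the finite binary strings. The optimal compressor $\mathsf f_n^*$ lists the blocks by decreasing probability and spends $\lfloor\log_2 i\rfloor$ bits on the $i$th one \cite{KV}. Writing $\ell$ for length, we consider three limits:
\begin{enumerate}
\item $R^*(n,\epsilon)$: the least $R$ such that $\mathbb P[\ell(\mathsf f_n^*(X^n))>nR]\le\epsilon$.
\item $M^*(n,\epsilon)$: the least size of a subset of $\A^n$ with probability at least $1-\epsilon$.
\item $\bar R(n)=\frac1n\E[\ell(\mathsf f_n^*(X^n))]$: the least average rate.
\end{enumerate}
The first two are related by
\begin{equation}\label{RM}
nR^*(n,\epsilon)=\lfloor\log_2M^*(n,\epsilon)\rfloor .
\end{equation}
Throughout, $\Phi$, $\phi$ and $Q=1-\Phi$ are the standard Gaussian distribution function, density and tail.

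\subsection{Mixing sources}

Let $P$ be the law of a stationary process $\{X_t\}_{t\in\mathbb Z}$ on $\A$, and write $P(x)$ for the probability of a string $x$. Its entropy rate is $H$, and its varentropy rate is
\[
\sigma^2=\lim_{n\to\infty}\frac1n\Var\big(-\log_2P(X^n)\big).
\]
Let $\psi(g)\in[0,\infty]$ be a nonincreasing sequence such that
\begin{equation}\label{psi}
|P(\mathcal E\cap\mathcal F)-P(\mathcal E)P(\mathcal F)|\le\psi(g)P(\mathcal E)P(\mathcal F)
\end{equation}
whenever $\mathcal E$ depends on $\{X_t:t\le0\}$ and $\mathcal F$ on $\{X_t:t>g\}$. The least such sequence consists of the $\psi$-mixing coefficients \cite{Bradley}. Our assumption is that, for some integer $d\ge1$,
\begin{equation}\label{M}
\psi(d)\le\frac12\qquad\text{and}\qquad\Sigma:=\sum_{g\ge d}\frac{\psi(g)}{\sqrt g}<\infty .
\end{equation}
If the series converges, the first requirement is met by increasing $d$. The source need not start in equilibrium.

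\begin{definition}
A law $\tP$ for $(X_1,X_2,\ldots)$ is \emph{admissible} if $|\tP(\mathcal F)-P(\mathcal F)|\le\psi(g)P(\mathcal F)$ for every $g\ge d$ and every event $\mathcal F$ depending on $\{X_t:t>g\}$.
\end{definition}

The law $P$ is admissible, and so is its conditional law given any string of past symbols.

\begin{example}
Let $X_t$ be any function of the state of an irreducible aperiodic finite Markov chain, with transition matrix $T$ and invariant law $\pi$. We may take $\psi(g)=\max_{u,v}|T^g(u,v)/\pi(v)-1|$, which decays exponentially. Every initial distribution of the chain then gives an admissible law. This covers ergodic Markov sources of any order and hidden Markov sources with arbitrary output channels.
\end{example}

\subsection{Existing results}

For memoryless sources with $\sigma>0$ and fixed $\epsilon$,
\begin{equation}\label{three}
nR^*(n,\epsilon)=nH+\sigma\sqrt n\,Q^{-1}(\epsilon)-\tfrac12\log_2n+O(1).
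\end{equation}
This expansion goes back to Strassen \cite{Strassen}. Kontoyiannis and Verd\'u \cite{KV} proved it for $\epsilon<1/2$ with explicit constants, which grow like $1/\phi(Q^{-1}(\epsilon))$. For Markov sources their upper and lower bounds differ by $\frac12\log_2n$. For sources with infinite memory they obtain asymptotic normality of the codelengths, assuming strong mixing at rate $g^{-336}$ and a continuity rate $g^{-48}$ for the conditional information.

In the memoryless case, the constant term of $\log_2M^*$ is studied in \cite{Strassen,Hayashi}, vanishing $\epsilon$ in \cite{SYT}, exponentially small $\epsilon$ in \cite{TGK}, and the average rate in \cite{SV}. Third-order terms for Markov sources appear in the work of Iri and Kosut on universal codes \cite{IK}. For a known Markov source and fixed $\epsilon$, \eqref{three} also follows from Nagaev's Berry-Esseen bound \cite{Nagaev} and Strassen's counting argument. We do not claim that case as new.

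For general mixing sources, the obstacle is the speed of convergence in the central limit theorem for $-\log P(X^n)$, since \eqref{three} calls for the rate $n^{-1/2}$. The classical results \cite{Ibragimov,PS} assume continuity of the conditional probabilities. Haydn \cite{Haydn}, whose work is the closest to ours in its hypotheses, removed that assumption. He works with a weaker notion of mixing, decaying polynomially with power greater than $8$, and obtains rates $n^{-\theta}$ with $\theta<1/10$. Han \cite{Han} obtained all $\theta<1/4$ for hidden Markov sources with a strictly positive output channel.

Optimal rates are known for \emph{sums} of weakly dependent random variables; see Rio \cite{Rio} and Jirak \cite{Jirak1,Jirak2}. In Jirak's work a threshold exponent $1/2$ arises for a different dependence coefficient. These results do not apply here, because \eqref{M} gives no summable rate for the dependence of $\log P(X_0|X_{-1},X_{-2},\ldots)$ on the remote past.

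\subsection{Outline of main new results}

Section~\ref{s:main} contains the main result, Theorem~\ref{t:main}:
\begin{quote}
\emph{Gaussian approximation}: Under \eqref{M}, if $\sigma>0$, then \eqref{three} holds for all $n\ge1$ and all $\epsilon\in(0,1)$, with a remainder at most $C\,(1+Q^{-1}(\epsilon)^2)$ in absolute value.
\end{quote}
It is deduced from a Cram\'er-type bound, Theorem~\ref{t:cramer}, whose proof occupies the next three sections.

Section~\ref{s:mom} shows that the information is additive over adjacent blocks, up to an error with bounded moments. Summing these errors over dyadic scales bounds the third cumulant only by $n\log n$, which would change \eqref{three} by as much as its third term. Section~\ref{s:cum} removes the logarithm, by cutting the data at a stopping time that searches through all scales. Section~\ref{s:gauss} turns the cumulant bounds into distributional ones.

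Finally, Section~\ref{s:sharp} proves the converse, Theorem~\ref{t:sharp}:
\begin{quote}
\emph{Sharpness}: For every regular rate $a(g)$ with $\sum_ga(g)/\sqrt g=\infty$, there is a source with $\psi(g)\le a(g)$ for which \eqref{three} is false.
\end{quote}

\section{Gaussian Approximation for Mixing Sources}\label{s:main}

\begin{theorem}\label{t:main}
Suppose $P$ satisfies \eqref{M}, and the data have an admissible law $\tP$. Then the varentropy rate $\sigma^2$ of $P$ exists and is finite. If $\sigma>0$, then for all $n\ge1$ and all $\epsilon\in(0,1)$,
\begin{equation}\label{main}
\Big|nR^*(n,\epsilon)-nH-\sigma\sqrt n\,Q^{-1}(\epsilon)+\tfrac12\log_2n\Big|\le C\big(1+Q^{-1}(\epsilon)^2\big).
\end{equation}
The constant $C$ depends only on $|\A|$, $d$, an upper bound on $\Sigma$ and a positive lower bound on $\sigma$. If $\sigma=0$, then $nR^*(n,\epsilon)=nH+O(1)$ for each fixed $\epsilon$.
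\end{theorem}

\medskip
\noindent\emph{Remarks.}
\begin{enumerate}
\item The right side of \eqref{main} has order $\log(1/\min\{\epsilon,1-\epsilon\})$, and no smaller order is possible for any source. Indeed $0\le nR^*\le n\log_2|\A|$, so the left side has order $n$ when $Q^{-1}(\epsilon)$ is a large multiple of $\sqrt n$. The quadratic form of the bound is familiar from the quantile inequalities of \cite{KMT}.
\item The theorem also holds for prefix codes, since that constraint changes $nR^*(n,\epsilon)$ by a bounded amount \cite[Theorem~1]{KV}.
\item We do not give a numerical value for $C$, and we do not identify the constant term of the expansion.
\end{enumerate}

Uniformity in $\epsilon$ lets us extend the average-rate formula of \cite{SV} from memoryless sources to the present class.

\begin{corollary}
Under the assumptions of Theorem~\ref{t:main}, with $\sigma>0$,
\[
n\bar R(n)=nH-\tfrac12\log_2n+O(1),\qquad\Var\big(\ell(\mathsf f_n^*(X^n))\big)=n\sigma^2+O(\sqrt n).
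\]
\end{corollary}
\begin{IEEEproof}
If $\epsilon$ is uniform on $(0,1)$, then $nR^*(n,\epsilon)$ has the law of $\ell(\mathsf f_n^*(X^n))$ and $Q^{-1}(\epsilon)$ is standard normal. Apply \eqref{main}.
\end{IEEEproof}

\medskip
In all proofs from now on, $H$ and $\sigma$ are measured in nats. The letters $c,C$ denote positive constants that depend only on the quantities listed in Theorem~\ref{t:main}; the lower bound on $\sigma$ is used only where $\sigma>0$ is assumed. Put
\[
\tU_n=-\ln\tP(X^n)-nH,\qquad\tilde F_n(y)=\tP[\tU_n\le y],
\]
and write $U_n$, $F_n$ when $\tP=P$.

\begin{theorem}\label{t:cramer}
Assume \eqref{M} and $\sigma>0$, and let $\tP$ be admissible. For all $n\ge1$,
\begin{equation}\label{BE}
\sup_y\big|\tilde F_n(y)-\Phi\big(y/(\sigma\sqrt n)\big)\big|\le C/\sqrt n .
\end{equation}
For $n\ge C$ and $0\le z\le c\sqrt n$, both $1-\tilde F_n(z\sigma\sqrt n)$ and $\tilde F_n(-z\sigma\sqrt n)$ are of the form
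\begin{equation}\label{cramer}
Q(z)\,e^{\vartheta},\qquad|\vartheta|\le C(1+z^3)/\sqrt n .
\end{equation}
\end{theorem}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{t:main}]
The existence of $\sigma^2$ is part of Lemma~\ref{l:var} below. Let $y_n(\epsilon)$ be the least $y$ with $\tP[\tU_n>y]\le\epsilon$. As in \cite{Strassen,KV}, for $\epsilon<\epsilon'<1$,
\begin{equation}\label{coding}
(\epsilon'-\epsilon)\,e^{y_n(\epsilon')}\le e^{-nH}M^*(n,\epsilon)\le\tE\big[e^{\tU_n}\one\{\tU_n\le y_n(\epsilon)\}\big].
\end{equation}
The upper bound counts the strings with $\tU_n\le y_n(\epsilon)$. For the lower bound, a set of probability $1-\epsilon$ contains mass at least $\epsilon'-\epsilon$ from the strings with $\tU_n\ge y_n(\epsilon')$.

If $\sigma=0$, Lemmas~\ref{l:basic}(a) and~\ref{l:var} give $\tE[\tU_n^2]\le C$. The quantiles are then bounded, and the claim follows from \eqref{RM} and \eqref{coding}.

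Let $\sigma>0$, $z=Q^{-1}(\epsilon)$ and $h(u)=C_1(1+u^2)/\sqrt n$. Choose $C_1$ large, then $c_1$ small and $n$ large, so that $h(u)\le(1+|u|)/10$ for $|u|\le2c_1\sqrt n$. For $u\ge0$, we have $-Q'/Q\ge c(1+u)$ on $[u-h(u),u+h(u)]$. Hence \eqref{cramer}, applied to the lower tail when $u<0$, gives
\[
Q(u+h(u))<\tP[\tU_n>u\sigma\sqrt n]<Q(u-h(u)),\qquad|u|\le2c_1\sqrt n .
\]
Taking $u=z\pm2h(z)$, for which $h(u)\le2h(z)$, we obtain
\begin{equation}\label{quant}
|y_n(\epsilon)-z\sigma\sqrt n|\le C(1+z^2),\qquad|z|\le c_1\sqrt n .
\end{equation}

By \eqref{BE}, $\tU_n$ falls in any unit interval with probability at most $C/\sqrt n$. The right side of \eqref{coding} is therefore at most $Ce^{y_n(\epsilon)}/\sqrt n$. On the left side take $\epsilon'=Q(z-n^{-1/2})$, so that $\epsilon'-\epsilon\ge\phi(|z|+1)/\sqrt n$. With \eqref{quant} and \eqref{RM}, this proves \eqref{main} for large $n$ and $|z|\le c_1\sqrt n/2$. In the remaining cases $n\le C(1+z^2)$, and \eqref{main} follows from $0\le nR^*\le n\log_2|\A|$.
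\end{IEEEproof}

\section{Moments of the Information}\label{s:mom}

Intervals are intervals of integers, and $IJ$ is the union of adjacent intervals $I,J$. Let
\[
U_I=-\ln P(X_I)-|I|H,\qquad U_\emptyset=0,\qquad i(I;J)=U_I+U_J-U_{IJ}.
\]
Put $g_l=2^ld$ and $\Psi(n)=1+\sum_{l\ge0:\,g_l\le n}g_l\psi(g_l)$. Since $\psi$ is nonincreasing, \eqref{M} gives
\begin{equation}\label{sums}
\psi(g)\le\frac C{\sqrt g}\ \ (g\ge d),\qquad\sum_{l\ge0}\sqrt{g_l}\,\psi(g_l)\le C,\qquad\sum_{j\ge0}\frac{\Psi(2^j)}{2^{j/2}}\le C.
\end{equation}
We use \eqref{psi} in the following form: conditioning on symbols beyond a gap of length $g$ changes the mean of a function $f$ by at most $\psi(g)\E|f|$. The time-reversed process also satisfies \eqref{psi}, so every statement below has a mirror image.

\begin{lemma}\label{l:basic}
For every admissible $\tP$ and every $m\ge1$:
\begin{enumerate}
\item[(a)] $\tE\big[\exp|\tU_m-U_{(d,m]}|\,\big|\,X_{(d,m]}\big]\le C$.
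\item[(b)] $|\tE[\tU_m]|\le C$.
\item[(c)] $\tE[e^{\mu\tU_m}]\le Ce^{Cm\mu^2}$ for $|\mu|\le1/2$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Write the block as $xy$, where $x$ consists of its first $\min\{d,m\}$ symbols. Then $\tU_m-U_{(d,m]}$ is $-\ln\tP(x|y)$ plus a term bounded by $\ln2+dH$. The conditional mean of $1/\tP(x|y)$ given $y$ is at most $|\A|^d$, which proves (a). Applying (a) to $P$ and to $P(\cdot|X_I)$ shows that
\begin{equation}\label{defect}
\|i(I;J)\|_p\le C_p\qquad\text{for all adjacent $I,J$ and all }p<\infty .
\end{equation}

Let $\beta(n)$ be the supremum of $|\tE[\tU_m]|$ over admissible laws and $m\le n$; it is finite. The martingale $\E[U_n|X^t]$ is within $\beta(n)$ of $U_t$. Its increments are therefore within $H+2\beta(n)$ of $\xi_t=-\ln P(X_t|X^{t-1})$, and $\E[e^{\xi_t}|X^{t-1}]\le|\A|$. Hence $\|U_n\|_2\le C\sqrt n(1+\beta(n))$.

For $m\le g_L$, put $J_l=(g_l,m]$ and write $U_{J_0}=\sum_{l<L}(U_{J_l}-U_{J_{l+1}})$. By \eqref{defect}, the $l$th term has $L^1$ norm at most $C\sqrt{g_l}(1+\beta(g_l))$. Its means under $\tP$ and $P$ differ by at most $\psi(g_l)$ times this norm. Also $0\le\E[U_n]\le C$, because $0\le\E[i(I;J)]\le C$. With (a), we get
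\[
1+\beta(g_L)\le C+C\sum_{l<L}\sqrt{g_l}\,\psi(g_l)\,(1+\beta(g_l)).
\]
The discrete Gronwall inequality and \eqref{sums} give (b).

The martingale increments $D_t$ now satisfy $\E[e^{|D_t|}|X^{t-1}]\le C$, so $\E[e^{\mu D_t}|X^{t-1}]\le1+C\mu^2$ for $|\mu|\le1/2$. This proves (c) for $P$, and (a) transfers it to $\tP$.
\end{IEEEproof}

\medskip
In particular $\|U_n\|_p\le C_p\sqrt n$. If $J'$ is obtained by deleting $g\ge1$ symbols from one end of $J$, the lemma applied to $P(\cdot|X_{J'})$ gives
\begin{equation}\label{trim}
\big|\E[U_J-U_{J'}|X_{J'}]\big|\le C,\qquad\E\Big[\exp\frac{|U_J-U_{J'}|}{2\sqrt g}\,\Big|\,X_{J'}\Big]\le C.
\end{equation}

\begin{lemma}\label{l:cov}
Let all the intervals below have length at most $n$.
\begin{enumerate}
\item[(a)] If $Y$ depends only on symbols on one side of $J$, then $|\Cov(Y,U_J)|\le C\|Y\|_2$ and $|\Cov(Y,U_J^2)|\le C\sqrt n\|Y\|_2$.
\item[(b)] If $I,J$ are adjacent, then $|\Cov(U_I^2,U_J)|\le C\sqrt n\,\Psi(n)$.
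\item[(c)] If $D\subset D'$ and $Y$ is a function of $X_D$, then $|\Cov(Y,U_{D'}^2-U_D^2)|\le C\sqrt n\|Y\|_4$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $J_{-1}=J$. For $l\ge0$, let $J_l$ be $J$ without the $g_l$ symbols nearest to $Y$, or to $I$. Expand $U_J$ and $U_J^2$ as telescoping sums over $l\ge-1$. By \eqref{trim},
\[
\|U_{J_l}-U_{J_{l+1}}\|_2\le C2^{l/2},\qquad\|U_{J_l}^2-U_{J_{l+1}}^2\|_2\le C\sqrt n\,2^{l/2}.
\]
Use the Cauchy-Schwarz inequality for $l=-1$ and the factor $\psi(g_l)$ for $l\ge0$. Then (a) follows from \eqref{sums}.

For (b), expand $U_I^2$ in the same way, with index $k$. Apart from $k=l=-1$, the pair $(k,l)$ contributes at most $C\sqrt n\,2^{(k+l)/2}\psi(g_{\max\{k,l\}})$. These terms sum to at most $C\sqrt n\,\Psi(n)$.

For (c), write $D'=IDJ$ and center $Y$. By \eqref{defect}, replacing $U_{D'}$ by $U_I+U_D+U_J$ costs $C\sqrt n\|Y\|_2$. The terms $U_I^2$ and $U_J^2$ are covered by (a). The cross terms are $\E[Y(U_I+U_D)\cdot U_J]$ and $\E[YU_D\cdot U_I]$. They are covered by (a) and Lemma~\ref{l:basic}(b), since the first factor in each has $L^2$ norm at most $C\sqrt n\|Y\|_4$.
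\end{IEEEproof}

\begin{lemma}\label{l:var}
Let $V_n=\Var(U_n)$. The limit $\sigma^2=\lim V_n/n$ exists, and $|\sqrt{V_n}-\sigma\sqrt n|\le C$.
\end{lemma}
\begin{IEEEproof}
By \eqref{defect} and Lemma~\ref{l:cov}(a),
\[
|V_{n+m}-V_n-V_m|\le C\big(1+\sqrt{V_n}+\sqrt{V_m}\big)\le C\sqrt{n+m}.
\]
Thus $2^{-k}V_{2^kn}$ converges as $k\to\infty$, to a limit that is within $C\sqrt n$ of $V_n$ and additive in $n$. Call it $n\sigma^2$. The first inequality also gives $|\sqrt{V_{2n}}-\sqrt{2V_n}|\le C$, and iterating this proves the last claim.
\end{IEEEproof}

\section{The Third Cumulant}\label{s:cum}

\begin{theorem}\label{t:cum}
Under \eqref{M}, the third cumulant $K_n$ of $U_n$ satisfies $|K_n|\le Cn$.
\end{theorem}

\medskip
An \emph{$l$-triple} consists of three consecutive intervals $A,W,B$ with $|W|=2^l$ and $|A|,|B|\in\{2^l,2^{l+1}\}$. Its conditional information density is
\[
\jmath=\ln\frac{P(X_B|X_{AW})}{P(X_B|X_W)}=i(AW;B)-i(W;B)=i(A;WB)-i(A;W).
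\]
It is symmetric under time reversal and bounded in every $L^p$, and $\E[\jmath|X_{AW}]\ge0$.

Let $h_k=H(X_0|X_{-k}^{-1})$. The chain rule gives $\E[\jmath]\le\sum_{2^l\le k<2^{l+2}}(h_k-H)$, while $\sum_k(h_k-H)=\lim\E[U_n]\le C$. So for any choice of one $l$-triple for each $l$,
\begin{equation}\label{unweighted}
\sum_l\E[\jmath_l]\le C.
\end{equation}
We need a version of \eqref{unweighted} with unbounded weights. Let $W',W''$ be the left and right halves of $W$. Let $A^\circ,B^\circ$ be $A,B$ without the $s_l=\lceil2^{l/2}\rceil$ symbols nearest to $W$. We consider only levels with $2^{l/2}\ge2d$, as the others contribute $O(1)$ to all the sums below.

\begin{lemma}\label{l:key}
For each $l$, fix an $l$-triple and a variable $Y_l\ge0$ with $\E[Y_l^2]\le1$, which is a function either of $X_{A^\circ}$ or of $X_{W'}$. Then $\sum_l\E[Y_l\jmath_l]\le C$.
\end{lemma}
\begin{IEEEproof}
We show that if $\mathcal E_l$ are events, measurable in the same way, with $P(\mathcal E_l)\le q\le1/16$, then
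\begin{equation}\label{events}
\sum_l\E[\one_{\mathcal E_l}\jmath_l]\le Cq\ln(1/q).
\end{equation}
The lemma follows on taking $\mathcal E_l=\{Y_l>y\}$ and integrating over $y$, with $q=y^{-2}$ for $y\ge4$ and \eqref{unweighted} for $y<4$.

Let $M=\lfloor1/(4q)\rfloor$, and let $r$ be the least integer with $2^r\ge12M$. It suffices to bound by $Cq$ the sum in \eqref{events} over a finite arithmetic progression of levels with step $r$.

\emph{The stopping time.} A \emph{cell} of level $l$ is an idle interval of length $2^l$, followed by a translate of the $l$-triple. The cell is \emph{marked} if the corresponding translate of $\mathcal E_l$ occurs. A \emph{row} consists of $M$ consecutive cells. Its length is at most $6M2^l$, so it fits inside the block $W''$ of a cell of level $l+r$.

Start with a row of the top level, occupying $(0,N]$. Inspect its cells from left to right, and select the first marked cell, or the last cell if none is marked. Place a row of the next lower level at the beginning of the block $W''$ of the selected cell, and repeat. Let $\tau$ be the last time in the block $W'$ of the cell selected at the lowest level. Each selection is known by the end of the selected block $W'$. So $\tau$ is a stopping time, and $X^\tau$ determines all the selected cells and their marks.

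For $t>\tau+d$, put
\[
\delta_t=\ln\frac{P(X_t|X_1^{t-1})}{P(X_t|X_{\tau+d+1}^{t-1})},
\]
where the denominator is the stationary conditional probability evaluated at the observed symbols. The conditional mean of $\delta_t$ given $X^{t-1}$ is a relative entropy, so it is nonnegative. By \eqref{psi},
\[
\sum_{t=\tau+d+1}^N\delta_t=\ln\frac{P(X_1^N)}{P(X_1^{\tau+d})P(X_{\tau+d+1}^N)}\le\ln\frac32-\ln P(X_{\tau+1}^{\tau+d}|X_1^\tau),
\]
and the right side has mean at most $\ln\frac32+d\ln|\A|$.

The blocks $B$ of the selected marked cells are disjoint and lie in $(\tau+d,N]$. Their union $\mathcal T$ is determined by $X^\tau$. Consequently
\begin{equation}\label{budget}
\E\Big[\sum_{t\in\mathcal T}\delta_t\Big]\le C.
\end{equation}

\emph{The contribution of one level.} Given that a cell of level $l$ is selected, the position of $\tau$ within it is a function of its block $X_{W''}$. On its block $B$, the product of the denominators of the $\delta_t$ is therefore $\nu(X_B|X_W)$, for a conditional probability mass function $\nu$ that depends only on $l$. Put
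\[
Z_l=\one_{\mathcal E_l}\ln\frac{P(X_B|X_{AW})}{\nu(X_B|X_W)} .
\]
Then $\E[Z_l]\ge0$. Since $\ln x\le x$, the negative part of $Z_l$ has mean at most $q$.

For each possible position $u$ of a cell of level $l$, let $\mathcal G_u$ be the event that this cell is inspected, and let $Z_{l,u}$ be the translate of $Z_l$. Replacing the whole past by $X_{AW}$ in the numerators of the $\delta_t$ subtracts a conditional relative entropy. So the cell contributes at least $\E[\one_{\mathcal G_u}Z_{l,u}]$ to \eqref{budget}. The event $\mathcal G_u$ is determined before the idle interval, whence
\[
\E[Z_{l,u}|\mathcal G_u]\ge\E[Z_l]-\psi(2^l)\E|Z_l|\ge\tfrac12\E[Z_l]-2q\psi(2^l).
\]
Given the position of a row, each of its cells is marked with probability at most $3q/2$. All $M$ cells are thus inspected with probability at least $1/2$, and $M/2\le\sum_uP(\mathcal G_u)\le M$. Now \eqref{budget} gives
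\[
\sum_l\Big(\frac M4\E[Z_l]-2Mq\psi(2^l)\Big)\le C,\qquad\text{and so}\qquad\sum_l\E[Z_l]\le Cq.
\]

Finally, by $\ln x\le x-1$,
\[
\E[\one_{\mathcal E_l}\jmath_l]-\E[Z_l]\le\E\Big[\one_{\mathcal E_l}\frac{\nu(X_B|X_W)}{P(X_B|X_W)}\Big]-P(\mathcal E_l).
\]
The ratio has conditional mean at most $1$ given $X_W$. If $\mathcal E_l$ depends on $X_{W'}$, the right side is at most $0$. If $\mathcal E_l$ depends on $X_{A^\circ}$, it is at most $q\psi(s_l)$, by \eqref{psi}. Since $\sum_l\psi(s_l)\le C$, the proof is complete.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{t:cum}]
Let $I,J$ be adjacent, with lengths $n,m$, and let $N=n+m$. Expand the third cumulant of $U_{IJ}=U_I+U_J-i(I;J)$. By \eqref{defect} and Lemma~\ref{l:cov}(a),(b),
\begin{equation}\label{Krec}
K_N=K_n+K_m-3\,\Cov\big(i(I;J),U_{IJ}^2\big)+O\big(\sqrt N\,\Psi(N)\big).
\end{equation}
In particular $|K_N-K_n-K_m|\le CN$. By binary expansion of $N$, it is enough to consider powers of two.

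Let $i_j=i((-2^j,0];(0,2^j])$ and $D_j=(-2^j,2^j]$. In view of \eqref{Krec} and \eqref{sums}, we must show that $\sum_j2^{-j}|\Cov(i_j,U_{D_j}^2)|\le C$. Enlarging first the right interval and then the left one shows that $i_{l+1}-i_l$ is the sum of the densities of two $l$-triples inside $D_{l+1}$. By Lemma~\ref{l:cov}(c), replacing $U_{D_j}$ by $U_{AWB}$ in each of the resulting terms costs $C(j+1)2^{j/2}$ in total. It therefore suffices to prove, for any sequence of $l$-triples, that
\begin{equation}\label{goal}
\sum_l2^{-l}\big|\Cov(\jmath_l,U_{AWB}^2)\big|\le C.
\end{equation}

The products of the means are handled by \eqref{unweighted}. Let $G=(U_{A^\circ}+U_{W'}+U_{W''}+U_{B^\circ})^2$. By \eqref{defect} and \eqref{trim}, $\E[\jmath_lU_{AWB}^2]=\E[\jmath_lG]+O(2^{3l/4})$. Introduce the law $\bar P(awb)=P(aw)P(wb)/P(w)$ and the function
\[
\chi=P\ln(P/\bar P)-P+\bar P\ge0
\]
on strings $awb$. Then
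\[
\E[\jmath_lG]=\sum\chi G+\big(\E_P[G]-\E_{\bar P}[G]\big).
\]
The two laws agree on $AW$ and on $WB$, so only the product $U_{A^\circ}U_{B^\circ}$ contributes to the last difference. Given $X_W$ or $X_{AW}$, the conditional mean of $U_{B^\circ}$ is at most $C+C\psi(s_l)2^{l/2}\le C2^{l/4}$ in absolute value. The difference is thus $O(2^{3l/4})$.

Using the common marginals once more,
\[
0\le\sum\chi G\le4\,\E\big[\jmath_l\,(U_{A^\circ}^2+U_{W'}^2+U_{W''}^2+U_{B^\circ}^2)\big].
\]
Each square, divided by $2^l$, is bounded in $L^2$. Lemma~\ref{l:key} and its mirror image now give \eqref{goal}.
\end{IEEEproof}

\section{Gaussian Approximation of the Information Spectrum}\label{s:gauss}

For $\zeta=\mu+it$, let $Z_n(\zeta)=\E[e^{\zeta U_n}]$ and $\Gamma_n(\zeta)=e^{n\sigma^2\zeta^2/2}$. Fix a real $\mu$ with $|\mu|\le1/(4\sqrt d)$, and define
\[
q_k=\sup_y\frac{\E[e^{\mu U_k}\one\{y\le U_k\le y+1\}]}{Z_k(\mu)},\qquad\bar q_m=\frac1{\sqrt m}+\max_{m/2\le k\le m}q_k .
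\]

\subsection{Comparison with independent blocks}

\begin{lemma}\label{l:comp}
For every admissible $\tP$, the function $\Delta(y)=e^{\mu y}(\tilde F_m(y)-F_m(y))/Z_m(\mu)$ satisfies $\|\Delta\|_1\le C$ and $\|\Delta\|_\infty\le C\bar q_m$.
\end{lemma}
\begin{IEEEproof}
Jensen's inequality and \eqref{trim} give $Z_k(\mu)\le CZ_m(\mu)$ for $0\le k\le m$. For $m<2d$ the lemma follows from Lemma~\ref{l:basic}(c), so let $m\ge2d$. For $s\ge1$ and $m/2\le k\le m$, the function
\[
\Omega_{k,s}(y)=\E\big[e^{\mu U_k-|y-U_k|/s}\big]/Z_m(\mu)
\]
satisfies $\|\Omega_{k,s}\|_1\le Cs$ and $\|\Omega_{k,s}\|_\infty\le Cs\bar q_m$. We bound $|\Delta|$ in terms of these functions.

Put $J_l=(g_l,m]$, and let $L$ be maximal with $g_L\le\min\{m/2,1/(16\mu^2)\}$. Note that
\[
|\one\{u\le y\}-\one\{v\le y\}|\le\one\{|y-v|\le|u-v|\}.
\]
By Lemma~\ref{l:basic}(a), replacing $\tU_m$ by $U_{J_0}$ under $\tP$, and $U_m$ by $U_{J_0}$ under $P$, changes $\Delta$ by at most $C\Omega_{m-d,2}$. Next write
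\[
\one\{U_{J_0}\le y\}=\sum_{l<L}\big(\one\{U_{J_l}\le y\}-\one\{U_{J_{l+1}}\le y\}\big)+\one\{U_{J_L}\le y\}.
\]
By admissibility and \eqref{trim}, the means of the $l$th term under $\tP$ and $P$ differ by at most $C\psi(g_l)\E[\exp(-|y-U_{J_{l+1}}|/(2\sqrt{g_l}))]$. Its contribution to $|\Delta|$ is at most $C\psi(g_l)\Omega_{m-g_{l+1},4\sqrt{g_l}}$. By \eqref{sums}, the sum over $l$ obeys both claimed bounds.

The means of the last term differ by at most $\psi(g_L)\min\{P[U_{J_L}>y],P[U_{J_L}\le y]\}$, and $\psi(g_L)\le C\max\{|\mu|,m^{-1/2}\}$. If $|\mu|\ge1/(4\sqrt m)$, this contributes at most $C|\mu|\Omega_{m-g_L,1/|\mu|}$. Otherwise, by Lemma~\ref{l:basic}(c), it contributes at most $Cm^{-1/2}e^{-|y|/(4\sqrt m)}$. In either case both bounds hold.
\end{IEEEproof}

\medskip
Apply the lemma to the conditional law of the next $m$ symbols given $X^n$, and average. The function
\[
\Delta_{n,m}(y)=\frac{e^{\mu y}\,(F_{n+m}-F_n*F_m)(y)}{Z_n(\mu)Z_m(\mu)}
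\]
then satisfies
\begin{equation}\label{conv}
\|\Delta_{n,m}\|_1\le C,\qquad\|\Delta_{n,m}\|_\infty\le C\bar q_m .
\end{equation}
Integration by parts gives
\begin{equation}\label{fourier}
\frac{Z_{n+m}(\zeta)-Z_n(\zeta)Z_m(\zeta)}{Z_n(\mu)Z_m(\mu)}=-\zeta\int e^{ity}\Delta_{n,m}(y)\,dy=O(|\zeta|).
\end{equation}

\begin{lemma}\label{l:mgf}
If $n|\zeta|^2\le c$, then $|Z_n(\zeta)-\Gamma_n(\zeta)|\le C|\zeta|$. If $|\mu|\le c$, then for all $n$,
\begin{equation}\label{real}
|\ln Z_n(\mu)-n\sigma^2\mu^2/2|\le C|\mu|(1+n\mu^2).
\end{equation}
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{l:basic}(c), $|Z_n(\zeta)-1|\le1/2$ on a disc $|\zeta|\le c_0/\sqrt n$. There write
\[
\ln Z_n(\zeta)=\E[U_n]\zeta+V_n\zeta^2/2+K_n\zeta^3/6+r_n(\zeta).
\]
For $N=n+m$, \eqref{fourier} gives $|\ln Z_N-\ln Z_n-\ln Z_m|\le C/\sqrt N$ on the disc of radius $c_0/\sqrt N$. By Cauchy's estimates, $|r_N-r_n-r_m|\le CN^{3/2}|\zeta|^4$ on the disc of half that radius. Induction, with $n=\lfloor N/2\rfloor$, yields $|r_N(\zeta)|\le CN^{3/2}|\zeta|^4$.

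The first claim now follows from Lemma~\ref{l:basic}(b), Lemma~\ref{l:var} and Theorem~\ref{t:cum}. For the second, split $n$ into at most $1+Cn\mu^2$ blocks of length at most $c/\mu^2$, and use \eqref{fourier} at each junction.
\end{IEEEproof}

\subsection{A weighted Berry-Esseen bound}

We use two inequalities of Esseen; see \cite{Petrov} and \cite[Section~XVI.3]{Feller}. They hold for all $\delta>0$ with an absolute constant $C$, and a hat denotes the Fourier transform. First, a probability measure $\nu$ gives mass at most $(C/\delta)\int_{-\delta}^\delta|\hat\nu|$ to every interval of length $1/\delta$. Second, if $\Delta$ is bounded and integrable and $\Delta(y)+by$ is nondecreasing, then
\begin{equation}\label{esseen}
\|\Delta\|_\infty\le C\int_{-\delta}^\delta|\hat\Delta(t)|\,dt+Cb/\delta .
\end{equation}

\begin{theorem}\label{t:weighted}
Assume \eqref{M} and $\sigma>0$. If $\tP$ is admissible and $N|\mu|^3\le c$, then
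\[
\sup_ye^{\mu y}\big|\tilde F_N(y)-\Phi\big(y/(\sigma\sqrt N)\big)\big|\le C\,\frac{1+N\mu^2}{\sqrt N}\,\Gamma_N(\mu).
\]
\end{theorem}
\begin{IEEEproof}
The claim is immediate for $N=1$, so let $N\ge2$. Put $\Theta=1+N\mu^2$, and suppose that $|t|$, $|\mu|$ and $N|\mu|^3$ are at most a small number $\delta$. Until $\delta$ is chosen, constants do not depend on it. All blocklengths below are at most $N$, so \eqref{real} gives $c\le Z_n(\mu)/\Gamma_n(\mu)\le C$. Define
\[
\gamma_n(t)=\frac{\Gamma_n(\zeta)}{\Gamma_n(\mu)},\qquad e_n(t)=\frac{Z_n(\zeta)-\Gamma_n(\zeta)}{\Gamma_n(\mu)},\qquad v_n=\int_{-\delta}^\delta\frac{|e_n(t)|^2}{|\zeta|}\,dt .
\]
Then $|\gamma_n|=e^{-n\sigma^2t^2/2}$, and \eqref{fourier} reads
\begin{equation}\label{erec}
e_{n+m}=e_ne_m+\gamma_ne_m+\gamma_me_n+\rho_{n,m},\qquad|\rho_{n,m}|\le C|\zeta||\hat\Delta_{n,m}|\le C|\zeta|.
\end{equation}

\emph{A pointwise bound.} Take $m=\lfloor c/|\zeta|^2\rfloor$. Lemma~\ref{l:mgf} gives $|e_n|\le C|\zeta|$ for $n\le m$, and \eqref{erec} gives
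\[
|e_{n+m}|\le(|\gamma_m|+C|\zeta|)\,|e_n|+C|\zeta|.
\]
If $|t|\ge|\mu|$, the factor in parentheses is at most $1-c$, so $|e_n|\le C|\zeta|$ for all $n$. If $|t|<|\mu|$, the factor is at most $1+C|\mu|$, and it is applied at most $CN\mu^2$ times. In both cases $|e_n|\le C(|t|+|\mu|\Theta)$. Hence
\begin{equation}\label{point}
|e_n|\le C\delta,\qquad|e_n|\le C\Theta|\zeta|.
\end{equation}

\emph{Concentration.} Let $k=n+d+m$ with $|n-m|\le1$ and $k\ge3d$. Lemma~\ref{l:basic}(a), applied conditionally on $X^n$, gives
\[
P[y\le U_k\le y+1]\le C\int e^{-|y-u|}\,d(F_n*F_m)(u).
\]
So $q_k$ is at most $C$ times the largest mass of a unit interval under the tilted law proportional to $e^{\mu u}d(F_n*F_m)(u)$. By the first Esseen inequality,
\begin{equation}\label{qv}
q_k\le\frac C\delta\int_{-\delta}^\delta|\gamma_n+e_n||\gamma_m+e_m|\,dt\le\frac C{\delta\sqrt k}+C(v_n+v_m).
\end{equation}

\emph{A recursion for $v_k$.} Now let $k=n+m$ with $|n-m|\le1$. Square \eqref{erec}, divide by $|\zeta|$ and integrate. By \eqref{point}, the first term contributes at most $C\delta^2v_n$, and the next two at most $C\Theta/\sqrt k$. By Plancherel's theorem and \eqref{conv}, the last contributes at most $C\delta\|\Delta_{n,m}\|_2^2\le C\delta\bar q_m$. With \eqref{qv}, we obtain for $k\ge C$,
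\[
v_k\le C\delta\max_{k/9\le j<k}v_j+C\Theta/\sqrt k .
\]
Fix $\delta$ with $C\delta\le1/6$. For bounded $k$, \eqref{point} gives $v_k\le C\Theta$. Induction therefore yields
\begin{equation}\label{vq}
v_k\le C\Theta/\sqrt k,\qquad\bar q_k\le C\Theta/\sqrt k\qquad(k\le N).
\end{equation}

\emph{Smoothing.} Write $N=n+m$ with $|n-m|\le1$, and put
\[
\Delta(y)=e^{\mu y}\big(F_n*F_m(y)-\Phi(y/(\sigma\sqrt N))\big)/\Gamma_N(\mu).
\]
Since $F_n*F_m$ is nondecreasing, \eqref{esseen} applies with $b=|\mu|\|\Delta\|_\infty+C/\sqrt N$. Also $|\hat\Delta|=|e_ne_m+\gamma_ne_m+\gamma_me_n|/|\zeta|$. By \eqref{point} and \eqref{vq},
\[
\int_{-\delta}^\delta|\hat\Delta|\le\sqrt{v_nv_m}+C\Theta/\sqrt N\le C\Theta/\sqrt N .
\]
If $|\mu|$ is small compared with $\delta$, we conclude that $\|\Delta\|_\infty\le C\Theta/\sqrt N$. Finally, \eqref{conv}, Lemma~\ref{l:comp} and \eqref{vq} allow us to replace $F_n*F_m$ by $F_N$ and then by $\tilde F_N$.
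\end{IEEEproof}

\subsection{The full range of deviations}

\begin{IEEEproof}[Proof of Theorem~\ref{t:cramer}]
The case $\mu=0$ of Theorem~\ref{t:weighted} is \eqref{BE}. For \eqref{cramer} we treat the upper tail; the lower tail is handled in the same way with the signs reversed. Put $x=z\sigma\sqrt n$ and $\mu=z/(\sigma\sqrt n)$. For $z\le c_2n^{1/6}$, Theorem~\ref{t:weighted} gives
\[
|\tP[\tU_n>x]-Q(z)|\le C\frac{1+z^2}{\sqrt n}e^{-z^2/2}\le C\frac{1+z^3}{\sqrt n}Q(z).
\]
For small $c_2$ and large $n$ the relative error is at most $1/2$, and \eqref{cramer} follows in this range.

Now let $c_2n^{1/6}\le z\le c\sqrt n$. Put $k=\lceil\Lambda z^3/\sqrt n\rceil$ and $m=\lfloor n/k\rfloor-d$. Choose the constant $\Lambda$ large, so that $m\mu^3$ is small. Then choose $c$ small, so that $m$ and $\mu\sqrt m$ are large. We must show that $\tP[\tU_n>x]=Q(z)e^{O(k)}$.

For the upper bound, Theorem~\ref{t:weighted} shows that every admissible law gives $\tU_m$ an upper tail of at most $Ce^{-\mu y}\Gamma_m(\mu)/(\mu\sqrt m)$ at every $y$. Use Lemma~\ref{l:basic}(a) to pass from $\tU_n$ to $U_{n-d}$, and condition on all but the last $m$ symbols. By \eqref{real},
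\[
\tP[\tU_n>x]\le Ce^{-\mu x}Z_{n-d-m}(\mu)\frac{\Gamma_m(\mu)}{\mu\sqrt m}\le e^{Ck}\,\frac{\sqrt k}z\,e^{-z^2/2}\le e^{Ck}Q(z).
\]

For the lower bound, place in $(0,n]$ a total of $k$ blocks of length $m$, each preceded by a gap of at least $d$ symbols. The gaps contain $O(k)$ symbols in all. For any contents $x_1,\ldots,x_k$ of the blocks, the most likely filling of the gaps gives a string of probability $e^{O(k)}\prod_jP(x_j)$. Hence, with independent copies $U^{(j)}$ of $U_m$ and with $x'=x+Ck$,
\[
\tP[\tU_n>x]\ge e^{-Ck}\,\mathbb P\Big[\sum_{j=1}^kU^{(j)}>x'\Big].
\]

Let $G_j$ be independent $N(0,m\sigma^2)$ variables, and put $y_*=5\mu\sigma^2m\le c_2\sigma m^{2/3}$. By the range already proved, $\mathbb P[U_m>y]\ge\frac12\mathbb P[G_1>y]$ for $0\le y\le y_*$. Thus $\E[f(U_m)]\ge\frac12\E[f(G_1)\one\{0\le G_1\le y_*\}]$ for every nonnegative nondecreasing $f$. Applying this in each coordinate,
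\[
\mathbb P\Big[\sum_jU^{(j)}>x'\Big]\ge2^{-k}\,\mathbb P\Big[\sum_jG_j>x',\ 0\le G_j\le y_*\text{ for all }j\Big].
\]

Let $\bar G$ be the average of the $G_j$. Since $\mu\sigma^2m\le x'/k\le2\mu\sigma^2m$, the last event occurs whenever $x'<k\bar G\le2x'$ and $\max_j|G_j-\bar G|\le2\sigma\sqrt m$. These two conditions are independent. The second has probability at least $\mathbb P[\max_j|G_j|\le\sigma\sqrt m]\ge2^{-k}$. The first has probability at least $Q(z')/2$, where $z'=x'/(\sigma\sqrt{km})$. As $z'^2=z^2+O(k)$, we have $Q(z')\ge e^{-Ck}Q(z)$, which completes the proof.
\end{IEEEproof}

\section{Sharpness of the Mixing Condition}\label{s:sharp}

\begin{theorem}\label{t:sharp}
Let $a(g)>0$ be nonincreasing, with $g\,a(g)$ nondecreasing and $\sum_ga(g)/\sqrt g=\infty$. There is a stationary source on six letters, with $\psi(g)\le a(g)$ for all $g\ge1$ and with varentropy rate in $(0,\infty)$, such that
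\[
\limsup_{n\to\infty}\Big(nR^*(n,\tfrac12)-nH+\tfrac12\log_2n\Big)=\infty .
\]
\end{theorem}

\medskip
For example, \eqref{three} holds whenever $\psi(g)=O(g^{-1/2}(\log g)^{-\theta})$ with $\theta>1$, and it can fail when $\theta=1$.

The construction adds weak interactions at successive scales, each of which lowers the third cumulant. Replacing $a(g)$ by $\min\{a(g),g^{-1/2}\}$ preserves the hypotheses, so assume $a(g)\le g^{-1/2}$. Put $b_l=a(2^l)-a(2^{l+1})$. Then $2^{l/2}b_l\le1$, and summation by parts gives $\sum_l2^{l/2}b_l=\infty$.

Fix a small $\eta>0$. An \emph{interaction} is a finite set of levels $l$, with weights $0\le\lambda_l\le\eta b_l$ and functions $f_l:\{0,1\}^{2^l}\to[-1,1]$. Let $f_{l,t}=f_l(X_{(t,t+2^l]})$. The associated \emph{Gibbs source} \cite{Ruelle} is the infinite-volume limit of the Bernoulli$(1/3)$ law reweighted by
\[
\exp\Big(\sum_l\lambda_l2^{-l}\sum_tf_{l,t}\Big).
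\]
It is a stationary, irreducible, aperiodic Markov chain of finite order, so $\kappa=\lim K_n/n$ exists. In this section $\psi$ denotes the least sequence satisfying \eqref{psi}.

\begin{lemma}\label{l:gibbs}
For small enough $\eta$, the following hold with absolute constants.
\begin{enumerate}
\item[(a)] Every Gibbs source has $\psi(0)\le C$ and $\psi(g)\le a(g)$ for $g\ge1$. For $\theta\in\{\frac12,1\}$,
\[
\sum_{j\ge0}2^{\theta j}\psi(2^j)\le C\Big(1+\sum_l2^{\theta l}\lambda_l\Big).
\]
\item[(b)] Let $l$ be the top level and $n=2^l$. Then $\sum_g\psi(g)\le C\sqrt n$. As $\lambda=\lambda_l$ varies,
\[
\partial_\lambda\ln P(x^N)=\frac1n\sum_{t\in\mathbb Z}\big(\E[f_{l,t}|X^N=x^N]-\E[f_{l,t}]\big)=O(1+N/n).
\]
\item[(c)] Every Gibbs source, and every weak limit of Gibbs sources, has a varentropy rate with $c\le\sigma\le C$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $h(x,y)$ be the density of the joint law of the past $x$ and the future $y$, relative to the product of their laws. It has the form $e^{w(x,y)}u(x)v(y)$, where $w$ is the sum of the interaction terms that straddle the cut. Here $1/v(y)$ is the integral of $e^wu$ over the past, and similarly for $u$. It follows that $|\ln h|\le4\sum_l\lambda_l\le4\eta a(1)$. Moreover, altering $x$ or $y$ at distance greater than $g$ from the cut changes $\ln h$ by at most $4\omega(g)$, where
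\begin{equation}\label{omega}
\omega(g)=\sum_{2^l>g}\lambda_l\le\eta a(g).
\end{equation}
So $h(x,\cdot)$ is within $C\omega(g)$ of its conditional mean given $X_1^g$, which has mean $1$ and is within $C\eta$ of $1$. Conditioning on the symbols after time $2g$ gives
\[
\psi(2g)\le C\eta\,\psi(g)+C\omega(g),\qquad\psi(0)\le C\eta a(1).
\]
Take $C\eta\le1/4$. Since $a(g)\le2a(2g)$, induction gives $\psi(g)\le C\eta a(g)\le a(g)$. Summing the recursion gives the rest of (a).

The first claim in (b) follows from (a). The formula is obtained by differentiating in finite volume; exponential mixing justifies the passage to the limit. At most $N+n$ windows meet $(0,N]$, and the others contribute at most $\frac2n\sum_g\psi(g)$.

For (c), every source in question has $\psi(g)\le g^{-1/2}$. So \eqref{defect}, whose proof used only $\psi(d)\le1/2$, holds with $d=4$. For $N=n+m$, deleting $\lceil N^{1/3}\rceil$ symbols at the junction gives
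\[
|V_N-V_n-V_m|\le C\Big(N^{-1/6}\sqrt{V_nV_m}+N^{1/3}\big(\sqrt{V_n}+\sqrt{V_m}\big)+1\Big).
\]
Dyadic induction yields $V_n\le Cn$. The right side is then $O(N^{5/6})$, and $V_n=n\sigma^2+O(n^{5/6})$ as in Lemma~\ref{l:var}. By (b), the law of $X^n$ is within a factor $e^{C\eta n}$ of the Bernoulli law. Choosing $n$ large and then $\eta$ small makes $\sigma$ close to its Bernoulli value, which is positive.
\end{IEEEproof}

\begin{lemma}\label{l:push}
Any interaction can be enlarged by finitely many levels, all as high as desired, so that $\kappa$ decreases by as much as desired.
\end{lemma}
\begin{IEEEproof}
Fix $T>0$. Given a large $l_0$, we add the levels $l_0,\ldots,l_1$ in increasing order with $\lambda_l=\eta b_l$. Choose $l_1$ so that $T\le\sum_{l=l_0}^{l_1}2^{l/2}\lambda_l\le T+1$. By Lemma~\ref{l:gibbs}, all the intermediate sources satisfy \eqref{M} with $d=4$, and with bounds on $\Sigma$ and $\sigma$ that do not depend on $l_0$. The constants of the preceding sections are therefore uniform. They may depend on $T$ and on the given interaction.

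Fix a power of two $r\ge2$. Consider the step that adds level $l$, and put $n=2^l$ and $N=rn$. Let $P^0$ be the source before this step, and choose
\[
f_l=\sin\big(U_n/(\sigma\sqrt n)\big),
\]
where $U_n$ and $\sigma$ are those of $P^0$. Let $P^\lambda$ be the source with weight $\lambda\in[0,\lambda_l]$. Below, $o(\cdot)$ refers to $l_0\to\infty$ with $T$ and $r$ fixed.

\emph{The change at blocklength $N$.} Let $Y=-\ln P^0(X^N)$, and let $\bar Y$ and $V$ be its centered version and variance under $P^\lambda$. By Lemma~\ref{l:gibbs}(b), the derivative in $\lambda$ of the third cumulant of $Y$ is
\begin{equation}\label{deriv}
\frac1n\sum_t\Cov^\lambda\big(f_{l,t},\,\bar Y^3-3V\bar Y\big).
\end{equation}
The windows disjoint from $(0,N]$ contribute $O(N^{3/2}n^{-1}\sum_g\psi(g))=o(n^{3/2})$.

Suppose a window overlaps $(0,N]$ in $\alpha n$ symbols. Under $P^0$, the centered informations of the window and of $(0,N]$, divided by $\sigma\sqrt n$, are asymptotically a Gaussian pair $(G_1,G)$ with variances $1,r$ and covariance $\alpha$. To see this, split their union into at most three disjoint intervals, delete $\lceil\sqrt n\rceil$ symbols at each junction, and apply \eqref{trim}, \eqref{psi} and \eqref{BE}. The approximation is uniform in $t$, and all moments are uniformly bounded. On this union, $P^\lambda/P^0=1+o(1)$.

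Gaussian integration by parts gives
\[
\E[(G^3-3rG)\sin G_1]=-\alpha^3e^{-1/2}\le0 .
\]
At least $(r-1)n$ windows have $\alpha=1$. So \eqref{deriv} is at most $-\sigma^3n^{3/2}(e^{-1/2}(r-1)-o(1))$. Replacing $Y$ by $-\ln P^{\lambda_l}(X^N)$ changes it by $O(\lambda_lr)$ pointwise, and changes the third cumulant by $O(\lambda_lrN)$. For large $l_0$, the step therefore lowers $K_N/N$ by at least $c_*\lambda_l2^{l/2}$, where $c_*>0$ is an absolute constant.

\emph{From $K_N/N$ to $\kappa$.} Consider either $P^0$ or $P^{\lambda_l}$, and adjacent intervals $I,J$ of length $m\ge N$. Then $i(I;J)=\ln h$ depends only on the $n$ symbols on each side of the cut. By \eqref{omega}, it is within $Cn^{-1/4}$ of a bounded function of the $\lceil\sqrt n\rceil$ symbols on each side. Applying Lemma~\ref{l:cov}(c) to that function and to the remainder gives
\[
|\Cov(i(I;J),U_{IJ}^2)|\le C(n^{3/4}+\sqrt m).
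\]
By Lemma~\ref{l:gibbs}(a), $\Psi(m)\le C\Psi_l$, where $\Psi_l=1+\sum_{j\le l}2^j\lambda_j$. Summing \eqref{Krec} over $m=N,2N,4N,\ldots$, we get
\[
|\kappa-K_N/N|\le C\big(r^{-1/2}2^{-l/2}\Psi_l+2^{-l/4}\big).
\]

Finally, $\sum_l2^{-l/2}\Psi_l\le C(1+\sum_j2^{j/2}\lambda_j)\le C$. So the whole sequence of steps lowers $\kappa$ by at least $c_*T-C(r^{-1/2}+2^{-l_0/4})$. Choosing $r$ and then $l_0$ large makes this at least $c_*T-1$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{t:sharp}]
Pair each Gibbs source with an independent memoryless source with probabilities $(\frac16,\frac13,\frac12)$. This leaves $\psi$ unchanged and adds fixed constants to $\kappa$ and $\sigma^2$. The information of the memoryless component is non-lattice. The Edgeworth expansion for finite Markov chains \cite{Nagaev}, \cite[Section~5]{KM} therefore applies to the information $S_n=-\ln P(X^n)$ of the pair. It states that, uniformly in $y$,
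\[
P\big[S_n-\E S_n\le y\sigma\sqrt n\big]=\Phi(y)+\frac{\kappa\,(1-y^2)\phi(y)}{6\sigma^3\sqrt n}+o(n^{-1/2}).
\]
With $u=-\kappa/(6\sigma^2)-2\sigma\sqrt{2\pi}$, we obtain for all large $n$,
\begin{equation}\label{open}
P[S_n>\E S_n+u]>\tfrac12+n^{-1/2}.
\end{equation}

Using Lemma~\ref{l:push}, build an increasing sequence of interactions whose values $u_k$ of $u$ tend to infinity. After stage $k$, fix $n_k\ge k$ for which \eqref{open} holds. This strict inequality, with $u=u_k$ and $n=n_k$, survives small changes in the law of $X^{n_k}$. By Lemma~\ref{l:gibbs}(b) and $\sum_lb_l<\infty$, we can place all later levels high enough to preserve it.

For the same reason, the sources converge to a stationary limit. The limit has $\psi\le a$ and $0<\sigma<\infty$, and it satisfies \eqref{open} for every pair $(n_k,u_k)$. Since $\E S_n\ge nH$, the lower bound in \eqref{coding}, which holds for any source, gives
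\[
\ln M^*(n_k,\tfrac12)\ge n_kH-\tfrac12\ln n_k+u_k .
\]
The theorem follows from \eqref{RM}.
\end{IEEEproof}

\end{document}
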